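# Shattering vectors: sharp Sauer–Shelah inequalities beyond banned sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We define what it means for a set $H$ of words over a finite alphabet to shatter a vector, and we prove that $H$ shatters at least $|H|$ vectors. This contains the banned sequence theorem of Chase and Freitag, its extension by Walker, and the Sauer lemma of Hanneke, Meng, Moran and Shaeiri. It gives the exact bound when all list dimensions are prescribed at once. We also prove the earlier bounds with a dimension that never exceeds either earlier dimension, and that can equal 1 when both are arbitrarily large. We then determine exactly the extremal op-rank shatter function, which Chase and Freitag bounded. Finally, we show that every op-rank shatter function is eventually an exponential polynomial. In particular, every thicket shatter function is either $2^n$ or eventually a polynomial.

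## 1. Previous results

Write $[k]=\{0,\dots,k-1\}$. Throughout, $k\ge2$ and, unless stated otherwise, $1\le \ell<k$. Put
$$\Phi_\ell(n,d)=\sum_{i=0}^d\binom ni(k-\ell)^i\ell^{\,n-i}.$$
For $H\subseteq[k]^I$ and $S\subseteq I$, let $H|_S$ be the projection of $H$ to $S$.

**Banned sequences.** A $(d+1)$-fold banned sequence problem assigns a nonempty set $f(S,Y)\subseteq[k]^S$ to each $(d+1)$-set $S\subseteq[n]$ and each $Y\in[k]^{[n]\setminus S}$. A word $h\in[k]^n$ is *allowed at $S$* if $h|_S\notin f(S,h|_{[n]\setminus S})$. It is a *solution* if it is allowed at every $S$.

The problem is *hereditary* if there is no $S$ for which every $Z\in[k]^S$ extends to a word $h_Z$ allowed at $S$, with any two of these words first differing at a position in $S$. The main theorem of Chase and Freitag [CF, Theorems 3.7 and 5.3] says that a hereditary problem has at most $\Phi_{k-1}(n,d)$ solutions.

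The strongest later bounds of this form that I know are the following two.

**Leveled trees.** Let $\mathrm{LT}_\ell(H)$ be the largest size of a set $S\subseteq[n]$ such that the prefix tree of $H\subseteq[k]^n$ contains a subtree of the following kind: all leaves have depth $n$, nodes with depth in $S$ have $\ell+1$ children, and other internal nodes have one child. Walker [W] proved
$$|H|\le\Phi_\ell(n,\mathrm{LT}_\ell(H)).\tag{1}$$
The solution set of a hereditary problem has $\mathrm{LT}_{k-1}\le d$, since the leaves of such a subtree with $|S|=d+1$ would supply the words $h_Z$. So (1) implies the Chase–Freitag theorem.

**Pseudo-cubes.** A *line* in $[k]^I$ is obtained by fixing all coordinates but one. A *$p$-pseudo-cube* is a nonempty set $C\subseteq[k]^I$ such that every line meeting $C$ contains at least $p$ points of $C$. The one-point set $[k]^\emptyset$ is a $p$-pseudo-cube for every $p$.

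The list Daniely–Shalev-Shwartz dimension $\mathrm{DS}_\ell(H)$ is the largest $|S|$ such that $H|_S$ contains an $(\ell+1)$-pseudo-cube. Hanneke, Meng, Moran and Shaeiri [HMMS] proved
$$|H|\le\Phi_\ell(n,\mathrm{DS}_\ell(H)).\tag{2}$$
Using their method, Pabbaraju [Pb] proved the density bound
$$\sum_{\text{lines }\lambda}(|\lambda\cap H|-\ell)_+\le \mathrm{DS}_\ell(H)\,|H|.\tag{3}$$

Both (1) and (2) are attained. An improvement must therefore use finer information or a weaker hypothesis. Theorem 1 does the first, and Theorem 2 does the second.

## 2. New results

### 2.1 Shattering vectors

For $e\in[k]^I$ and $\ell\ge0$, put $S_\ell(e)=\{i:e_i\ge\ell\}$.

**Definition.** A set $H\subseteq[k]^I$ *shatters* $e$ if there are sets $C_0=H,C_1,\dots,C_{k-1}$ such that, for $1\le\ell<k$,
$$C_\ell\subseteq C_{\ell-1}|_{S_\ell(e)}\quad\text{and}\quad C_\ell\text{ is an }(\ell+1)\text{-pseudo-cube}.$$
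Let $\mathrm{Sh}(H)$ be the set of shattered vectors.

We also let the coordinates arrive in batches. A *batching* $\mathcal B=(B_1,\dots,B_m)$ is a partition of the coordinates into consecutive intervals, listed in increasing order. Write $\mathcal B'=(B_2,\dots,B_m)$, and put $H_a=\{z:(a,z)\in H\}$ for $a\in[k]^{B_1}$. Define recursively
$$A_v=\{a:v\in \mathrm{Sh}_{\mathcal B'}(H_a)\},\qquad
\mathrm{Sh}_{\mathcal B}(H)=\{(u,v):u\in\mathrm{Sh}(A_v)\}.\tag{4}$$
When there are no coordinates, put $\mathrm{Sh}_{\mathcal B}(H)=H$.

Let $\ell\mathbf 1_S$ be the vector equal to $\ell$ on $S$ and $0$ elsewhere. The two extreme batchings recover the earlier notions.

- With one batch, $\mathrm{Sh}_{\mathcal B}=\mathrm{Sh}$. The vector $\ell\mathbf 1_S$ is shattered exactly when $H|_S$ contains an $(\ell+1)$-pseudo-cube.
- With singleton batches, $e$ is shattered exactly when the prefix tree of $H$ has a subtree in which every node of depth $i<n$ has $e_i+1$ children.

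A *downset* is a set of vectors closed under decreasing coordinates.

**Theorem 1.** For every $H\subseteq[k]^n$ and every batching $\mathcal B$, the set $\mathrm{Sh}_{\mathcal B}(H)$ is a downset, and
$$|H|\le|\mathrm{Sh}_{\mathcal B}(H)|.$$
If $H$ is a downset, then $\mathrm{Sh}_{\mathcal B}(H)=H$.

Since $\ell\mathbf 1_{S_\ell(e)}\le e$, the two extreme batchings give (1) and (2). We can also use all values of $\ell$ together.

**Corollary.** For any nonnegative integers $d_1,\dots,d_{k-1}$, the maximum size of a set $H\subseteq[k]^n$ with $\mathrm{DS}_\ell(H)\le d_\ell$ for all $\ell$ is exactly
$$\#\{e\in[k]^n:\ |S_\ell(e)|\le d_\ell\text{ for all }\ell\}.\tag{5}$$

*Proof.* The set in (5) contains $\mathrm{Sh}(H)$. It is a downset, so by Theorem 1 it satisfies the hypothesis itself. ∎

For example, take $d_1=d$ and $d_2=\dots=d_{k-1}=1$. For large $n$, the best bound obtainable from (2) and the exact value (5) are, respectively,
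$$\sum_{i\le d}\binom ni(k-1)^i\qquad\text{and}\qquad\sum_{i\le d}\binom ni\bigl(1+i(k-2)\bigr).$$
The dependence on the alphabet drops from $k^d$ to $k$.

### 2.2 A smaller dimension

Let $\Delta_\ell(H)$ be the family of sets $S$ such that $\ell\mathbf 1_S\in\mathrm{Sh}_{\mathcal B}(H)$ for **every** batching $\mathcal B$. For nonempty $H$, let $\dim_\ell(H)$ be the largest size of a member of $\Delta_\ell(H)$. Then
$$\dim_\ell(H)\le\min\{\mathrm{LT}_\ell(H),\mathrm{DS}_\ell(H)\}.$$

**Theorem 2.** For every nonempty $H\subseteq[k]^n$,
$$|H|\le\sum_{S\in\Delta_\ell(H)}(k-\ell)^{|S|}\ell^{\,n-|S|}\le\Phi_\ell(n,\dim_\ell(H)).$$
Moreover, (3) holds with $\dim_\ell(H)$ in place of $\mathrm{DS}_\ell(H)$.

Thus the bound $\Phi_\ell(n,d)$ holds as soon as each $(d+1)$-set is excluded for its own reason. Some may carry no leveled tree, others no pseudo-cube, and others may fail only for an intermediate batching.

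For every $m$, Example A in Section 4 gives sets for which (1) and (2) yield bounds of order at least $n^m$. Theorem 2 yields a linear bound for these sets, correct up to an additive constant.

### 2.3 The exact op-rank bound

Let $X$ and $F\subseteq[k]^X$ be nonempty. For a tuple $x$ from $X$, write $F_{x=c}=\{f\in F:f(x)=c\}$.

An *$s$-query tree* of height $n$ labels each node $\nu\in([k]^s)^{<n}$ by a tuple $x_\nu\in X^s$. Each $f\in F$ follows one path, leaving $\nu$ along the edge $f(x_\nu)$. Let $\psi_F^s(n)$ be the maximum number of paths followed by members of $F$ in such a tree.

Define ranks $R_{r,\ell}$ for $r\ge1$ as follows. Every nonempty class has rank at least $0$. We have $R_{r,\ell}(F)\ge b+1$ if there are $x\in X^r$ and an $(\ell+1)$-pseudo-cube $C\subseteq[k]^r$ with $R_{r,\ell}(F_{x=c})\ge b$ for all $c\in C$. The empty class has rank $-\infty$.

For $k=2$, the rank $R_{r,1}$ is the $\mathrm{op}_r$-rank of Guingona and Hill [GH], and $\psi_F^s$ is the $\mathrm{op}_s$ shatter function of [CF].

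**Theorem 3.** Prescribe bounds $b_{r,\ell}\in\mathbb N\cup\{\infty\}$ for all $r$ and $\ell$. The maximum of $\psi_F^s(n)$ over all classes with $R_{r,\ell}(F)\le b_{r,\ell}$ equals the number of $(e^1,\dots,e^n)\in([k]^s)^n$ such that
$$\sum_{j=1}^n\left\lfloor\frac{|S_\ell(e^j)|}{r}\right\rfloor\le b_{r,\ell}\qquad\text{for all }r,\ell.\tag{6}$$

In particular, for set systems of $\mathrm{op}_r$-rank at most $b$, the extremal function studied in [CF] is exactly
$$\psi^s_{r,b}(n)=\sum_{\substack{0\le t_1,\dots,t_n\le s\\ \sum_j\lfloor t_j/r\rfloor\le b}}\ \prod_{j=1}^n\binom s{t_j}.\tag{7}$$
Put $a_0=\sum_{t<r}\binom st$. For fixed $r\le s$ and $b$, formula (7) gives
$$\psi^s_{r,b}(n)\sim\binom nb a_0^{\,n-b}\Bigl(\sum_{t=r}^{2r-1}\binom st\Bigr)^b.$$
The upper bound in [CF, Theorem 5.14] is asymptotic to the same expression with $2^s-a_0$ in place of the inner sum. For fixed $r$, a factor exponential in $s$ is thus replaced by a polynomial one. Chase and Freitag noted that their recurrence can be refined when $2r\le s$, but did not solve the refined recurrence or give a matching construction.

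### 2.4 The growth of an individual shatter function

For $k=2$, the function $\psi_F^1$ is the thicket shatter function. Bhaskar [B] proved that it is either $2^n$ or polynomially bounded. In the second case he identified its growth exponent with Shelah's local $\omega$-rank, which is an integer. We obtain an exact eventual formula for every $k$ and $s$.

**Theorem 4.** For every $F$ and $s$, there are polynomials $P_1,\dots,P_{k^s}$ with rational coefficients such that
$$\psi_F^s(n)=\sum_{j=1}^{k^s}P_j(n)\,j^n\qquad\text{for all sufficiently large }n.$$
Consequently, $\psi_F^s(n)\sim c\,n^da^n$ for integers $a\ge1$ and $d\ge0$ and a rational $c>0$. Every thicket shatter function is either $2^n$ or eventually equal to a polynomial.

### 2.5 Known special cases and credit

For $k=2$, the counting inequalities of Theorems 1 and 2 follow from the order-shattering theorem of Anstee, Rónyai and Sali [ARS], which refines Pajor's lemma [Pj]. For singleton batches, Theorem 1 follows from the known description of lexicographic standard monomials [FRR]. To my knowledge, Theorems 1 and 2 are otherwise new, as is the Corollary. Theorems 3 and 4 appear to be new already for $k=2$.

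Lemma 5 below is a relative form of the peeling argument of [HMMS]. The density argument in Section 4 is from [Pb]. The use of admitted trees in Section 6 follows [B].

Chase and Freitag also asked for a setting that covers the Sauer–Shelah lemma for higher dependence [CPT, Proposition on $\mathrm{VC}_n$-dimension in §3.1]. The binary case of Theorem 1 suffices for this. Index the coordinates by a box $[m]^q$, and suppose that no sub-box of side $d+1$ is shattered. Then no shattered vector has such a sub-box in its support. Each support therefore has size less than the corresponding Zarankiewicz number $z$. This gives $|H|\le\sum_{i<z}\binom{m^q}{i}$, the bound of [CPT].

## 3. Proof of Theorem 1

We use three elementary facts.

- **(P1)** Projections and nonempty fibers of a $p$-pseudo-cube are $p$-pseudo-cubes.
- **(P2)** A nonempty union of $p$-pseudo-cubes is a $p$-pseudo-cube.
- **(P3)** A $p$-pseudo-cube contains a point with all entries at least $p-1$.

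The first two follow directly from the definition. For (P3), take a point with maximum coordinate sum. Each of its entries is the largest of at least $p$ distinct nonnegative integers.

### 3.1 Downsets

Note that $\mathrm{Sh}_{\mathcal B}(H)$ is monotone in $H$.

Suppose that $(C_\ell)$ witnesses $e\in\mathrm{Sh}(H)$ and that $e'\le e$. By (P1), the projections $C_\ell|_{S_\ell(e')}$ witness $e'\in\mathrm{Sh}(H)$. So $\mathrm{Sh}(H)$ is a downset. By (4) and induction, so is $\mathrm{Sh}_{\mathcal B}(H)$, because $v'\le v$ implies $A_{v'}\supseteq A_v$.

Next, every shattered vector $e$ lies below a member of $H$. For one batch, we choose points $c_\ell\in C_\ell$ with $c_\ell\ge e|_{S_\ell(e)}$ by downward induction. Fact (P3) gives $c_{k-1}$. Given $c_\ell$, the fiber of $C_{\ell-1}$ over $c_\ell$ is an $\ell$-pseudo-cube on $S_{\ell-1}(e)\setminus S_\ell(e)$. The vector $e$ equals $\ell-1$ on these coordinates, so (P3) gives $c_{\ell-1}$. We end with $c_0\in H$ and $c_0\ge e$. For several batches and $e=(u,v)$, first choose $a\in A_v$ with $a\ge u$, and then, by induction, $z\in H_a$ with $z\ge v$.

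Finally, the box $\prod_i[e_i+1]$ shatters $e$ for every batching, with its own projections as witnesses. It follows that $\mathrm{Sh}_{\mathcal B}(H)=H$ when $H$ is a downset.

### 3.2 The inequality for one batch

Regard letters as real numbers, and write $x^u=\prod_i x_i^{u_i}$. A *monomial* will always have all exponents in $[k]$. By Lagrange interpolation, the monomials span all real functions on $[k]^I$.

**Lemma 5.** Let $G\subseteq[k]^S$, and let $K$ be the union of all $(\ell+1)$-pseudo-cubes in $G$. Every function on $G$ that vanishes on $K$ is a linear combination of monomials $x^u$, $u\in[k]^S$, each having some exponent less than $\ell$.

*Proof.* Induct on $|G\setminus K|$. If $G=K$, the function is zero.

Otherwise $G$ is nonempty and is not an $(\ell+1)$-pseudo-cube. So some line $\lambda$, in direction $i$ say, satisfies $1\le|\lambda\cap G|\le\ell$. Choose $g\in\lambda\cap G$. Then $g\notin K$, so $K$ is also the union of the $(\ell+1)$-pseudo-cubes in $G\setminus\{g\}$. By induction, we can represent the given function on $G\setminus\{g\}$.

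The indicator of $\lambda$ is a combination of monomials not involving $x_i$. Multiply it by
$$\prod_{h\in(\lambda\cap G)\setminus\{g\}}\frac{x_i-h_i}{g_i-h_i}.$$
The result has degree less than $\ell$ in $x_i$, equals $1$ at $g$, and vanishes on the rest of $G$. Adding a multiple of it corrects the value at $g$. ∎

Define the *profile* of an exponent vector $u$, or of its monomial, by
$$\pi(u)=\bigl(|S_1(u)|,\dots,|S_{k-1}(u)|\bigr).$$
Compare profiles lexicographically. This order has two properties.

**(a)** Profiles add under concatenation. So multiplying two monomials by the same monomial in new variables preserves a strict inequality between their profiles.

**(b)** Let $u,v\in[k]^S$. If all entries of $v$ are at least $\ell$ and some entry of $u$ is less than $\ell$, then $\pi(u)<\pi(v)$. Indeed, the first $\ell$ components of $\pi(v)$ have the maximum possible value $|S|$, and the $\ell$th component of $\pi(u)$ does not.

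**Lemma 6.** If $H$ does not shatter $e$, then $x^e$ agrees on $H$ with a linear combination of monomials of smaller profile.

*Proof.* Put $S_\ell=S_\ell(e)$ and $M_\ell=\prod_{i\in S_\ell}x_i^{e_i}$. Let $K_0=H$. For $\ell\ge1$, let $K_\ell$ be the union of all $(\ell+1)$-pseudo-cubes in $K_{\ell-1}|_{S_\ell}$. Some $K_t$ is empty, since otherwise these sets would witness shattering by (P2).

We prove the following for $\ell=t,t-1,\dots,0$:

> On $K_\ell$, the monomial $M_\ell$ agrees with a combination of monomials in the variables indexed by $S_\ell$, all of smaller profile than $M_\ell$.

For $\ell=t$, take the zero combination.

Suppose the statement holds for some $\ell\ge1$, with combination $p$. Then $M_\ell-p$ vanishes on $K_\ell$. By Lemma 5 and (b), it agrees on all of $K_{\ell-1}|_{S_\ell}$ with a combination of monomials of smaller profile than $M_\ell$. Adding $p$ shows that the same is true of $M_\ell$. Now multiply by $\prod_{i\in S_{\ell-1}\setminus S_\ell}x_i^{e_i}$ and apply (a). This gives the statement for $\ell-1$.

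The case $\ell=0$ is the lemma. ∎

By Lemma 6 and induction on the profile, the monomials $x^e$ with $e\in\mathrm{Sh}(H)$ span $\mathbb R^H$. Hence $|H|\le|\mathrm{Sh}(H)|$.

### 3.3 The inequality for several batches

By (4), the one-batch case, and induction on the number of batches,
$$|\mathrm{Sh}_{\mathcal B}(H)|=\sum_v|\mathrm{Sh}(A_v)|\ge\sum_v|A_v|
=\sum_a|\mathrm{Sh}_{\mathcal B'}(H_a)|\ge\sum_a|H_a|=|H|.$$
This completes the proof of Theorem 1. ∎

## 4. Proof of Theorem 2

Fix $\ell$. We now compare monomials by the *weight*
$$w(e)=\sum_{i\in S_\ell(e)}2^i.$$
This single weight is compatible with every batching.

**Lemma 7.** Let $I$ be a finite interval of nonnegative integers, let $H\subseteq[k]^I$, and let $\mathcal B$ be a batching of $I$. If $\ell\mathbf 1_{S_\ell(e)}\notin\mathrm{Sh}_{\mathcal B}(H)$, then $x^e$ agrees on $H$ with a combination of monomials of smaller weight.

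*Proof.* Induct on the number of batches. If there are none, the hypothesis says that $H$ is empty, and there is nothing to prove.

Otherwise write $e=(u,v)$ and $x=(y,z)$, where $u$ and $y$ are indexed by $B_1$. Put
$$A=\{a\in[k]^{B_1}:\ell\mathbf 1_{S_\ell(v)}\in\mathrm{Sh}_{\mathcal B'}(H_a)\}.$$
By hypothesis, $A|_{S_\ell(u)}$ contains no $(\ell+1)$-pseudo-cube. Apply Lemma 5 to the factor of $y^u$ indexed by $S_\ell(u)$, and multiply by the remaining factor. We obtain $y^u=p(y)$ on $A$, where each monomial $y^{u'}$ of $p$ has $S_\ell(u')\subsetneq S_\ell(u)$. In particular, $w(u')<w(u)$.

For $a\notin A$, induction gives $z^v=q_a(z)$ on $H_a$, where every monomial of $q_a$ has weight less than $w(v)$. Let $\delta_a(y)$ be the interpolating polynomial of the indicator of $a$. Then, on $H$,
$$y^uz^v=p(y)z^v+\sum_{a\notin A}\bigl(a^u-p(a)\bigr)\delta_a(y)q_a(z).$$
This is checked separately for $y\in A$ and $y\notin A$.

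The monomials of the first term have weight less than $w(e)$. Consider a monomial $y^{u'}z^{v'}$ in the sum, and put $\beta=1+\max B_1$. We have $w(v')<w(v)$, and both numbers are multiples of $2^\beta$. Also $w(u')<2^\beta$. Therefore $w(u')+w(v')<w(v)\le w(e)$. ∎

Whenever $S_\ell(e)\notin\Delta_\ell(H)$, Lemma 7 applies with some batching. By induction on the weight, the monomials $x^e$ with $S_\ell(e)\in\Delta_\ell(H)$ span $\mathbb R^H$. Exactly $(k-\ell)^{|S|}\ell^{n-|S|}$ vectors satisfy $S_\ell(e)=S$. This proves the counting inequalities.

For the density bound, choose a basis $\{x^e:e\in D\}$ from these monomials, so that $|D|=|H|$. Fix a direction $i$. A monomial with $e_i<\ell$ restricts to a polynomial of degree less than $\ell$ on each line in direction $i$. Functions on $H$ with this property form a space of dimension $\sum_\lambda\min\{|\lambda\cap H|,\ell\}$, summed over those lines. So at most that many members of $D$ have $e_i<\ell$, and
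$$\sum_{\lambda\text{ in direction }i}(|\lambda\cap H|-\ell)_+\le\#\{e\in D:e_i\ge\ell\}.$$
Summing over $i$ gives the upper bound $\sum_{e\in D}|S_\ell(e)|\le\dim_\ell(H)|H|$. ∎

**Example A: an unbounded improvement over both (1) and (2).** Fix $m\ge2$, put $k=2^m+1$, and let $n>m$. For a binary word $z$, let $\overline z$ be its value in base two. Let $H\subseteq[k]^n$ consist of the following words, where $z$ ranges over $\{0,1\}^m$:

1. $(\overline z+1,\ z_1,\dots,z_m,\ 0,\dots,0)$;
2. $(0,\ \overline{z_1},\ \overline{z_1z_2},\dots,\overline{z_1\cdots z_m},\ 0,\dots,0)$;
3. all words with exactly one nonzero entry, in a position greater than $m$.

Then $|H|=(n-m+1)(k-1)$. The first kind of word gives $\mathrm{DS}_1(H)\ge m$, and the second gives $\mathrm{LT}_1(H)\ge m$. So the right sides of (1) and (2) are at least $\binom nm$ for $\ell=1$. For $\ell\ge2$ they are at least $2^n$.

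Take $\mathcal B=(\{0\},\{1,\dots,n-1\})$, and suppose that $\mathbf 1_{\{i,j\}}\in\mathrm{Sh}_{\mathcal B}(H)$ with $i<j$. Only the fiber $H_0$ has more than one word. Hence $i\ne0$, and $H_0|_{\{i,j\}}$ contains a 2-pseudo-cube. This pseudo-cube has two points with the same nonzero entry at $j$ and different entries at $i$. But in $H_0$, a nonzero entry determines all earlier entries, a contradiction.

Thus $\dim_1(H)\le1$, and Theorem 2 gives $|H|\le1+n(k-1)$.

**Example B: the two theorems cannot simply be merged.** The inequality $|H|\le|\bigcap_{\mathcal B}\mathrm{Sh}_{\mathcal B}(H)|$ is false in general. For $k\ge6$, take
$$H=\{(a,b)\in[k]^2:0\le b-a\le2\},\qquad |H|=3k-3.$$
This set contains no 3-pseudo-cube. Indeed, if $a$ were the largest first coordinate in one, it would contain $(a,a+2)$, and then also $(a+1,a+2)$. So the one-batch condition forces $\min\{e_0,e_1\}\le1$. Singleton batches force $e_1\le2$. Only $2k+2<3k-3$ vectors satisfy both conditions.

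## 5. Proof of Theorem 3

### Upper bound

Fix $r$ and $\ell$, and write $R=R_{r,\ell}$. This rank is monotone under inclusion of classes. We first show:

> $(*)$ If $x\in X^t$, and $C\subseteq[k]^t$ is an $(\ell+1)$-pseudo-cube with $R(F_{x=c})\ge b$ for all $c\in C$, then $R(F)\ge b+\lfloor t/r\rfloor$.

For $t<r$, this follows from monotonicity. For $t\ge r$, let $x'$ consist of the first $r$ entries of $x$, and let $C'$ be the corresponding projection of $C$. By (P1), both $C'$ and the fiber of $C$ over each $c'\in C'$ are $(\ell+1)$-pseudo-cubes. Induction on $t$ gives $R(F_{x'=c'})\ge b+\lfloor t/r\rfloor-1$ for all $c'\in C'$. The definition of $R$ now gives $(*)$.

Let $H\subseteq([k]^s)^n$ be the set of paths followed by $F$ in an $s$-query tree. Let $\mathcal B$ consist of the $n$ natural batches of size $s$. We claim that
$$(e^1,\dots,e^n)\in\mathrm{Sh}_{\mathcal B}(H)\quad\Longrightarrow\quad R(F)\ge\sum_{j=1}^n\lfloor|S_\ell(e^j)|/r\rfloor.$$

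This is clear for $n=0$. For $n\ge1$, let $x$ be the root query and let $v=(e^2,\dots,e^n)$. The fiber $H_a$ is the set of paths followed by $F_{x=a}$ in the subtree below $a$. By induction, every $a\in A_v$ satisfies
$$R(F_{x=a})\ge b:=\sum_{j\ge2}\lfloor|S_\ell(e^j)|/r\rfloor.$$
Put $S=S_\ell(e^1)$. Since $A_v$ shatters $e^1$, the projection $A_v|_S$ contains an $(\ell+1)$-pseudo-cube $C$. By monotonicity, $R(F_{x|_S=c})\ge b$ for all $c\in C$. Applying $(*)$ proves the claim.

So every member of $\mathrm{Sh}_{\mathcal B}(H)$ satisfies (6), and Theorem 1 gives the upper bound.

### Construction

Let $D$ be the set of sequences satisfying (6). The case $n=0$ is trivial, so assume $n\ge1$. Take
$$X=([k]^s)^{<n}\times[s],$$
and label the node $\nu$ by $((\nu,0),\dots,(\nu,s-1))$. For $e=(e^1,\dots,e^n)\in D$, define
$$f_e(\nu,i)=\begin{cases}e^j_i&\text{if }\nu=(e^1,\dots,e^{j-1})\text{ for some }j,\\0&\text{otherwise.}\end{cases}$$
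Let $F=\{f_e:e\in D\}$. The function $f_e$ follows the path $e$, so $\psi_F^s(n)=|D|$. It remains to check the ranks.

Suppose that the values of $F$ on a tuple $x$ contain an $(\ell+1)$-pseudo-cube. Then the entries of $x$ are distinct. We claim that they all lie at one node.

If not, choose entries $(\nu,i)$ and $(\nu',i')$ with $\nu'\ne\nu$ and $|\nu'|\le|\nu|$. The pseudo-cube supplies two functions that have the same nonzero value at $(\nu,i)$ and different values at $(\nu',i')$. Both of their paths pass through $\nu$. But this determines their value at $(\nu',i')$: it is specified by $\nu$ if $\nu'$ is an ancestor of $\nu$, and it is zero otherwise. This contradiction proves the claim.

Now suppose that $R_{r,\ell}(F)\ge b$ for an integer $b$. Apply the definition of rank $b$ times. Each time, use (P3) to choose an answer with all entries at least $\ell$. We obtain $b$ tuples, each consisting of $r$ distinct points at one node, and a function $f_e$ that is at least $\ell$ on all of them.

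These tuples are pairwise disjoint. Indeed, a previously queried point has constant value on the current subclass, so it cannot be a coordinate of the next pseudo-cube. The tuples also lie on the path $e$, since $f_e$ is nonzero on them.

At most $\lfloor|S_\ell(e^j)|/r\rfloor$ such tuples fit at the $j$th node of that path. Therefore
$$b\le\sum_j\lfloor|S_\ell(e^j)|/r\rfloor\le b_{r,\ell},$$
as required. ∎

## 6. Proof of Theorem 4

Replace $X$ by $X^s$ and the alphabet by $[k]^s$. We may then assume that $s=1$ and that the alphabet has size $q$, where $q$ is the original $k^s$.

Let $\mathcal E$ be the space of rational sequences that are eventually of the form $\sum_{j=1}^qP_j(n)j^n$ with $P_j\in\mathbb Q[n]$. It is closed under shifts. Each member is eventually nonnegative or eventually nonpositive. Hence $\mathcal E$ is also closed under finite pointwise maxima.

### 6.1 A recurrence lemma

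**Lemma 8.** Suppose that a rational sequence $u$ satisfies
$$u(n+1)=\max_{\alpha\in J}\bigl(a_\alpha u(n)+g_\alpha(n)\bigr),$$
where $J$ is finite, $a_\alpha\in\{0,\dots,q\}$ and $g_\alpha\in\mathcal E$. Then $u\in\mathcal E$.

*Proof.* The map $M_n(y)=\max_\alpha(a_\alpha y+g_\alpha(n))$ is nondecreasing in $y$.

We first show that, for every $\theta\in\mathcal E$, the difference $u-\theta$ is eventually nonnegative or eventually nonpositive. The sequence $M_n(\theta(n))-\theta(n+1)$ belongs to $\mathcal E$. Suppose that it is nonnegative for $n\ge N$. If $u(n)\ge\theta(n)$ for some $n\ge N$, then
$$u(n+1)=M_n(u(n))\ge M_n(\theta(n))\ge\theta(n+1),$$
and the inequality persists. If there is no such $n$, then $u<\theta$ from $N$ on. The eventually nonpositive case is symmetric.

The difference between any two terms in the maximum either belongs to $\mathcal E$ or is a constant multiple of $u-\theta$ for some $\theta\in\mathcal E$. So any two terms are eventually comparable. Since $J$ is finite, one term eventually attains the maximum. Thus, for large $n$,
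$$u(n+1)=au(n)+g(n)$$
with $a\in\{0,\dots,q\}$ and $g\in\mathcal E$.

For each $j\ge1$, the map $P(n)\mapsto jP(n+1)-aP(n)$ is onto $\mathbb Q[n]$. It preserves degree if $j\ne a$, and it is a nonzero multiple of the difference operator if $j=a$. Hence some $v\in\mathcal E$ eventually satisfies the same linear recurrence as $u$. Then $u-v$ is eventually a rational multiple of $a^n$, or eventually zero if $a=0$. So $u\in\mathcal E$. ∎

### 6.2 Classes of trees

A *shape* is a finite unordered rooted tree in which every node has at most $q$ children. Write $\bullet$ for the one-node shape. Write $\langle T_1,\dots,T_j\rangle$ for the shape whose root has the subtrees $T_1,\dots,T_j$, where $1\le j\le q$.

Homeomorphic embedding is the partial order $\preceq$ given by these rules:

1. $\bullet\preceq T$ for every $T$.
2. $T\preceq\langle U_1,\dots,U_p\rangle$ if $T\preceq U_i$ for some $i$.
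3. $\langle T_1,\dots,T_j\rangle\preceq\langle U_1,\dots,U_p\rangle$ if there is an injection $\sigma$ with $T_i\preceq U_{\sigma(i)}$ for all $i$.

Kruskal's theorem [K] says that $\preceq$ is a well-quasi-order: every infinite sequence of shapes has indices $i<j$ with $T_i\preceq T_j$. We use three standard properties of well-quasi-orders. They are preserved by finite products. Every upward-closed set has finitely many generators. There is no infinite strictly decreasing chain of downward-closed sets.

For a nonempty downward-closed class $\mathcal D$ of shapes, let $L_{\mathcal D}(n)$ be the maximum number of leaves in a member of height at most $n$. This is defined for all $n\ge0$, because $\bullet\in\mathcal D$.

**Proposition 9.** For every such class, $L_{\mathcal D}\in\mathcal E$.

*Proof.* By the descending chain condition, we may assume the result for all nonempty proper downward-closed subclasses of $\mathcal D$.

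For $1\le j\le q$, let
$$Q_j=\{(T_1,\dots,T_j):\langle T_1,\dots,T_j\rangle\in\mathcal D\}.$$
By rules 2 and 3, this is a downward-closed subset of $\mathcal D^j$. Its complement in $\mathcal D^j$ therefore has finitely many generators.

For one generator $(U_1,\dots,U_j)$, the tuples not above it form a union of $j$ products. The $i$th product has $i$th factor $\{T\in\mathcal D:U_i\not\preceq T\}$ and all other factors equal to $\mathcal D$. Intersect these unions over the generators, and distribute. This expresses $Q_j$ as a finite union of products
$$\mathcal D_1\times\dots\times\mathcal D_j$$
of downward-closed subclasses of $\mathcal D$. Discard the empty products.

Within one product, the subtrees can be chosen independently. So $L_{\mathcal D}(n+1)$ is the maximum of $1$ and the finitely many sums
$$L_{\mathcal D_1}(n)+\dots+L_{\mathcal D_j}(n)$$
arising from these products. Each factor either equals $\mathcal D$ or is covered by the induction hypothesis. Each sum therefore has the form $aL_{\mathcal D}(n)+g(n)$, with $a\in\{0,\dots,q\}$ and $g\in\mathcal E$. Lemma 8 applies. ∎

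### 6.3 Conclusion

Say that a class $F$ *admits* $\bullet$ if it is nonempty. Say that it admits $\langle T_1,\dots,T_j\rangle$ if there are $x\in X$ and distinct letters $c_1,\dots,c_j$ such that $F_{x=c_i}$ admits $T_i$ for each $i$.

A shape admitted by a subclass of $F$ is admitted by $F$. Induction on the three embedding rules therefore shows that the class $\mathcal D(F)$ of admitted shapes is downward closed.

Assign the value zero to both $\psi_F^1$ and $L_{\mathcal D(F)}$ when $F$ is empty. For nonempty $F$, both equal $1$ at $n=0$, and both satisfy
$$u_F(n+1)=\max_{x\in X}\sum_c u_{F_{x=c}}(n).$$
Hence $\psi_F^1=L_{\mathcal D(F)}$, and this lies in $\mathcal E$ by Proposition 9.

The dominant term gives the asymptotic formula in Theorem 4. For a set system, Bhaskar's dichotomy says that the thicket shatter function is $2^n$ or is polynomially bounded. In the second case $P_2=0$, so the function is eventually the polynomial $P_1$. ∎
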